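\documentclass[a4paper]{article}
\usepackage[top=30mm,bottom=30mm,left=25mm,right=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sO}{\mathsf O}
\newcommand{\sR}{\mathsf R}
\newcommand{\sF}{\mathsf F}

\begin{document}
\title{Pinning of bistable fronts on periodic necklace graphs:\\
smooth reactions and arbitrary edge lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stationary bistable fronts on a periodic necklace metric graph and for the associated scalar equation with a two-valued periodic diffusion coefficient.
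Mori, Ogawa, and Sintavanuruk computed the pinning interval for the piecewise linear McKean reaction and profiles that agree on parallel edges.
We show that, for a general bistable family and without any symmetry of the profile, fronts exist exactly on a closed interval of thresholds.
At its endpoints all fronts are symmetric and decreasing.
In its interior there are at least two decreasing fronts, and at least $2^m$ fronts with $m$ transitions in prescribed distant periods, for every odd $m$.
Our main result is that, for the cubic Nagumo reaction, the interval has nonempty interior for every diffusion contrast and all edge lengths.
The proof continues the unstable manifold into the complex plane and shows that its poles accumulate at every coefficient interface.
At each interior threshold the Nagumo equation has asymptotically stable fronts with any odd number of crossings.
For the McKean reaction, we prove that exactly one of the $2^m$ separated fronts is stable, and that it is exponentially stable under all small bounded perturbations on the graph.
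\end{abstract}

\section{Introduction}

In a homogeneous medium, a bistable front is stationary for only one value of the reaction threshold.
A periodic medium can hold it in place over a whole interval of thresholds.
For smooth reactions, this pinning is understood in particular parameter regimes.
Xin \cite{Xi} found pinned fronts for certain sinusoidal diffusion coefficients, and Keener \cite{Ke} studied rapidly varying diffusion by averaging.
Dowdall, LeBlanc, and Lutscher \cite{DLL} and Bastiaansen, Doelman, and Kaper \cite{BDK} treated weak heterogeneities; the latter also constructed stable patterns of several fronts.
Ding, Hamel, and Zhao \cite{DHZ} proved that, at a fixed unbalanced threshold, fronts propagate once the period is short enough.

Heterogeneity does not by itself force stationary fronts to be isolated.
Ding, Liang, and Xu \cite{DLX} reduced the front dynamics at short and long periods to a flow on a circle, and realized every smooth circle flow with a suitable space-dependent reaction.
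On lattices, special reactions admit a continuum of stationary fronts and have no propagation failure \cite{HPS}.
It is therefore not clear in advance that a given medium pins the fronts of a given smooth reaction.

We consider a necklace graph $\Gamma$ in which a single edge of length $L_1$ alternates with a \emph{bead} of $n\geq2$ parallel edges of length $L_2/n$.
The equation is $U_t=U_{yy}+f(U,a)$ on each edge, with continuity and Kirchhoff conditions at the vertices.
Stretching the edges of each bead by the factor $n$ defines a projection $\pi:\Gamma\to\R$.
We call a function of the form $u\circ\pi$ \emph{symmetric} and identify it with $u$.
It solves the graph equation exactly when
\begin{equation}\label{pde}
u_t=(p(x)u_x)_x+f(u,a),\qquad
p(x)=\begin{cases}1,&x\in[0,L_1)+L\Z,\\ 1/\alpha,&x\in[L_1,L)+L\Z,\end{cases}
\end{equation}
where $L=L_1+L_2$ and $\alpha=n^{-2}$ \cite[Sections~2 and~4.4]{MOS}.
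Our scalar results hold for all $0<\alpha<1$ and $L_1,L_2>0$, and statements about $\Gamma$ refer to $\alpha=n^{-2}$.
A \emph{front} is a stationary solution that tends to $1$ at the left end and to $0$ at the right end.
The two main examples of reactions are
\[
f_{\mathrm{Ng}}(u,a)=u(1-u)(u-a),\qquad
f_{\mathrm{MK}}(u,a)=\mathbf 1_{\{u\geq a\}}-u,\qquad 0<a<1.
\]

The closest earlier work is that of Mori, Ogawa, and Sintavanuruk \cite{MOS} on the McKean reaction $f_{\mathrm{MK}}$.
They computed an interval $[a_-,a_+]$ of thresholds, with $a_-<1/2<a_+$, on which symmetric fronts exist.
At an interior threshold they found exactly two decreasing fronts, and exactly $2^m$ fronts with one threshold crossing in each of $m$ distant periods.
They proved that one decreasing front is Lyapunov stable and the other unstable, among symmetric solutions with a single crossing.
Their arguments rely on explicit solutions of the affine equation on each side of the threshold.
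They left open the stability of the nonmonotone fronts and stability under nonsymmetric perturbations.

We first remove the assumptions that the reaction is piecewise linear and that the front is symmetric.
For every reaction in Assumption~\ref{ass}, which includes both examples, fronts on $\R$ and on $\Gamma$ exist exactly for $a$ in a closed interval $[a_-,a_+]$ (Theorem~\ref{thm:interval}).
At the endpoints every front is symmetric and decreasing.
In the interior there are at least two decreasing fronts, and at least $2^m$ fronts for each choice of $m$ distant periods (Theorem~\ref{thm:multi}).
For smooth reactions, one of the two states invades at positive speed outside the interval (Proposition~\ref{prop:invasion}).

These arguments do not exclude $a_-=a_+$, and this is the main difficulty.
As the period shrinks, averaging \cite{Ne} suggests that the width of the interval is exponentially small for an analytic reaction, so no expansion in powers of the period should detect it.
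Theorem~\ref{thm:nagumo} shows that for the Nagumo reaction
\[
a_-<\tfrac12<a_+=1-a_-\qquad\text{for all }0<\alpha<1\text{ and all }L_1,L_2>0,
\]
and that only finitely many symmetric fronts have all their crossings in a given bounded set.
It follows that every interior threshold has asymptotically stable fronts with any odd number of crossings, as well as an unstable decreasing front (Theorem~\ref{thm:stab}).

The model for this result is the theorem of Ushiki \cite{Us} that a real analytic diffeomorphism of the plane which extends to an automorphism of $\C^2$ has no saddle connection.
That theorem covers the stationary map of the lattice Nagumo equation, which is polynomial.
It does not apply here, because solutions blow up and the period map is a composition of meromorphic maps.
We adapt Ushiki's idea of gluing the two invariant manifolds so that it tolerates countably many singular points, using the subharmonic argument familiar from Rad\'o's theorem.
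A saddle connection would then make the complex unstable manifold bounded near infinity.
The new ingredient is that each jump of $p$ turns a pole of this manifold into an accumulation point of poles, so that singularities can never disappear.

Finally, Theorem~\ref{thm:mckean} answers the two stability questions of \cite{MOS}.
Of the $2^m$ separated McKean fronts, the one whose crossings all lie on single edges is exponentially stable in $L^\infty(\Gamma)$, and all the others are unstable.
No condition is placed on the crossings or the symmetry of the perturbed solution.

Section~\ref{sec:comparison} collects the comparison arguments, and Section~\ref{sec:interval} constructs the pinning interval.
Section~\ref{sec:nagumo} treats the Nagumo reaction, Section~\ref{sec:multi} the nonmonotone fronts, and Section~\ref{sec:stability} the evolution.
Section~\ref{sec:discussion} states what remains open.

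\section{Stationary solutions and comparison}\label{sec:comparison}

\begin{assumption}\label{ass}
Either $f=f_{\mathrm{MK}}$, or $f$ and $f_u$ are continuous on $\R\times(0,1)$ and the following conditions hold:
\begin{itemize}
\item $f(\cdot,a)>0$ on $(-\infty,0)\cup(a,1)$ and $f(\cdot,a)<0$ on $(0,a)\cup(1,\infty)$.
\item $f_u(0,a)<0$ and $f_u(1,a)<0$.
\item For each $u\in[0,1]$, $f(u,a)$ is nonincreasing in $a$.
\end{itemize}
\end{assumption}

We call reactions of the second kind \emph{smooth}.
The McKean reaction also satisfies the three conditions.
We write $f(u)$ when $a$ is fixed.
For $a$ in a compact subset of $(0,1)$, fix $\delta,c,M>0$ such that $2\delta<a<1-2\delta$,
\[
f_u\leq-c\quad\text{on }J_0:=[-2\delta,2\delta]\text{ and on }J_1:=[1-2\delta,1+2\delta],
\]
and $g(u):=f(u)+Mu$ is strictly increasing on $[-1,2]$.

A stationary solution $u$ and its continuous flux $v=pu'$ satisfy
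\begin{equation}\label{ode}
u'=v/p,\qquad v'=-f(u).
\end{equation}
Away from the state $(a,0)$, the initial-value problem has a unique solution, which depends continuously on the data and on $a$.
A nonconstant solution meets $u=a$ only with $v\neq0$.
For the McKean reaction these facts are in \cite[Lemma~3.1]{MOS}, and continuity in $a$ follows from transversality of the crossings.
Fronts take values in $(0,1)$ by the maximum principle.

A \emph{supersolution} is a function $u\in H^1_{\mathrm{loc}}$ with values in $[-1,2]$ and $-(pu')'\geq f(u)$ in distributions.
Subsolutions satisfy the opposite inequality.
The minimum of two supersolutions is a supersolution.
So is a continuous function obtained by joining two supersolutions at a point where the flux does not jump upward.
On $\R$ we use the order-preserving map
\[
\mathcal Tu:=(-\partial_xp\partial_x+M)^{-1}g(u),
\]
whose fixed points are the bounded stationary solutions.

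\begin{lemma}\label{lem:comp}
Let $\underline u$ be a subsolution and $\overline u$ a supersolution on an interval, with $\underline u\leq\overline u$ at its finite endpoints.
\begin{enumerate}
\item[(a)] If, wherever $\underline u>\overline u$, both values lie in $J_0$ or both lie in $J_1$, then $\underline u\leq\overline u$.
\item[(b)] If $\underline u\leq\overline u$, then either $\underline u\equiv\overline u$ or $\underline u<\overline u$ in the interior.
\item[(c)] Suppose that $\underline u\leq\overline u$ and that $f$ is $C^1$ between them. Then there are a smallest and a largest solution between them, for any boundary values between those of $\underline u$ and $\overline u$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the bounded function $z=(\underline u-\overline u)^+$ satisfies $-(pz')'+cz\leq0$ and vanishes at the finite endpoints, so it is zero.
In (b), $z=\overline u-\underline u\geq0$ satisfies $-(pz')'+Mz\geq0$, and the strong maximum principle applies.
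Part (c) follows by monotone iteration of $\mathcal T$, or of its Dirichlet version \cite{Sa}.
\end{proof}

\begin{lemma}[Equilibrium tails]\label{lem:tails}
\leavevmode
\begin{enumerate}
\item[(a)] A solution with $a<u<1$ on a left half-line has negative flux there, and $(u,v)\to(1,0)$ as $x\to-\infty$.
A solution with $0<u<a$ on a right half-line has negative flux there, and $(u,v)\to(0,0)$ as $x\to+\infty$.
\item[(b)] On a half-line or a compact interval, boundary values in $[0,\delta]$ determine a unique solution with values in $[0,\delta]$.
Its flux depends continuously on the endpoints, the boundary values and $a$.
As the length of the interval tends to infinity, the flux at an endpoint approaches that of the half-line solution with the same endpoint and value, uniformly in these data.
The same holds for $[1-\delta,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case of (a), $v$ is strictly decreasing, and boundedness of $u$ forces $v(-\infty)=0$.
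Hence $v<0$, and $u(-\infty)$ is a zero of $f$ larger than $a$.
The second case is similar.
In (b), the constants $0$ and $\delta$ are a subsolution and a supersolution, so Lemma~\ref{lem:comp} gives existence and uniqueness.
Bounded families of solutions are precompact in $C_{\mathrm{loc}}$ together with their fluxes.
Uniqueness identifies every limit, and periodicity of $p$ gives the uniformity.
\end{proof}

Part (a) shows in particular that a front with one threshold crossing is strictly decreasing.

\begin{lemma}[Nonsymmetric solutions]\label{lem:graph}
Let $U$ be a stationary solution on $\Gamma$ with values in $[0,1]$.
Then $U_{\min}(x):=\min_{\pi^{-1}(x)}U$ is a supersolution and $U_{\max}(x):=\max_{\pi^{-1}(x)}U$ is a subsolution on $\R$.
\end{lemma}

\begin{proof}
Inside a bead, each of the $n$ edge profiles solves \eqref{ode} in the coordinate $x$.
The Kirchhoff condition says that the flux on the adjacent single edge is the mean of their $n$ fluxes.
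At the left end of the bead $U_{\min}$ has the smallest of these fluxes, and at the right end it has the largest.
Its flux therefore never jumps upward.
The argument for $U_{\max}$ is the same.
\end{proof}

\section{The pinning interval for a general bistable reaction}\label{sec:interval}

For $s\in\R$, let $u_s$ be the solution on $(-\infty,s]$ with values in $[1-\delta,1]$ and $u_s(s)=1-\delta$.
Continue it to the right by \eqref{ode}, and let $v_s$ be its flux.
The flux is negative and decreasing while $u_s>a$, so $u_s$ crosses the threshold.
The flux then increases while $0<u_s<a$.
Exactly one of the following occurs:
\begin{itemize}
\item $u_s$ \emph{overshoots}: it reaches $0$ at a point $e(s)$, with $v_s<0$ on $(-\infty,e(s)]$.
\item $u_s$ \emph{returns}: $v_s$ first vanishes at a point $e(s)$, with $0<u_s(e(s))<a$.
\item $u_s$ is a decreasing front. We then put $e(s)=+\infty$.
\end{itemize}
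Let $\sO(a)$, $\sR(a)$ and $\sF(a)$ be the corresponding sets of phases $s$.
They are $L$-periodic, and $s\mapsto u_s$ is a bijection from $\sF(a)$ onto the decreasing fronts.
Changing $\delta$ only reparametrizes the family $u_s$.

At a finite $e(s)$, either $u_s$ or $v_s$ vanishes transversally.
Thus overshooting and returning are open conditions on $(a,s)$, and $e$ is continuous where it is finite.
Define the nonincreasing function
\[
w_s(x):=u_s(\min\{x,e(s)\}).
\]
It is a subsolution for $s\notin\sR(a)$ and a supersolution for $s\notin\sO(a)$.
It is a solution only for $s\in\sF(a)$.
The map $s\mapsto w_s$ is continuous in $L^\infty(\R)$.
At a point of $\sF(a)$, this follows from locally uniform convergence and monotonicity in $x$.

The next lemma applies the sliding method \cite{BN} to this family, which takes the place of spatial translates.

\begin{lemma}[Sliding]\label{lem:slide}
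Let $\overline u$ and $\underline u$ take values in $[0,1]$.
\begin{enumerate}
\item[(a)] If $\sR(a)=\emptyset$, every supersolution $\overline u\not\equiv1$ with $\overline u(-\infty)=1$ is a decreasing front.
\item[(b)] If $\sO(a)=\emptyset$, every subsolution $\underline u$ with $\underline u(-\infty)=1$ and $\underline u(+\infty)=0$ is a decreasing front.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), every $w_s$ is a subsolution with $w_s(+\infty)=0$, and $w_{s+L}=w_s(\cdot-L)$.
For very negative $s\in L\Z$, we have $w_s\leq\delta$ wherever $\overline u<1-\delta$.
Lemma~\ref{lem:comp}(a) then gives $w_s\leq\overline u$.
This inequality fails for large $s$, because $w_s\to1$ locally uniformly.
Let $s_*$ be the largest $s$ for which it holds.

Suppose that $w_{s_*}<\overline u$ everywhere.
Choose $X$ so that $\overline u\geq1-\delta$ on $(-\infty,-X]$ and $w_s\leq\delta$ on $[X,\infty)$ for all $s$ near $s_*$.
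For $s$ slightly larger than $s_*$, we still have $w_s<\overline u$ on $[-X,X]$.
Lemma~\ref{lem:comp}(a) gives $w_s\leq\overline u$ on $\R$, a contradiction.
By Lemma~\ref{lem:comp}(b), $\overline u=w_{s_*}$.
This function is both a subsolution and a supersolution, so $s_*\in\sF(a)$.

In (b), every $w_s$ is a supersolution.
Lemma~\ref{lem:comp}(a) gives $w_s\geq\underline u$ for large $s$.
This fails for very negative $s$, since then $w_s<a$ at a fixed point where $\underline u>a$.
Take the least $s$ for which it holds and argue as before, with $w_s\geq1-\delta$ on $(-\infty,-X]$ and $\underline u\leq\delta$ on $[X,\infty)$.
\end{proof}

\begin{theorem}[The pinning interval]\label{thm:interval}
Under Assumption~\ref{ass}, there are numbers $0<a_-\leq a_+<1$ with the following properties.
\begin{enumerate}
\item[(a)] A front exists, on $\R$ or on $\Gamma$, if and only if $a\in[a_-,a_+]$.
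\item[(b)] For $a=a_\pm$, every front is symmetric and strictly decreasing.
\item[(c)] For $a_-<a<a_+$, there are at least two decreasing fronts up to translation by $L\Z$.
\item[(d)] $\sR(a)\neq\emptyset$ exactly when $a>a_-$, and $\sO(a)\neq\emptyset$ exactly when $a<a_+$.
In particular, if $a_-=a_+$, then $\sF(a_-)=\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $A_+:=\int_a^1f\,du$ and $A_-:=-\int_0^af\,du$.
For $x\leq e(s)$, \eqref{ode} gives
\begin{equation}\label{energy}
\tfrac12v_s(x)^2=\int_{u_s(x)}^1p\bigl(u_s^{-1}(\xi)\bigr)f(\xi)\,d\xi .
\end{equation}
Hence every $u_s$ overshoots if $A_+>A_-/\alpha$, and every $u_s$ returns if $A_+/\alpha<A_-$.
By monotonicity of $f$ in $a$, $A_-\to0$ as $a\to0$ while $A_+$ stays bounded below.
The reverse holds as $a\to1$.
Thus
\[
a_-:=\inf\{a:\sR(a)\neq\emptyset\},\qquad a_+:=\sup\{a:\sO(a)\neq\emptyset\}
\]
belong to $(0,1)$.

Suppose that $s\notin\sO(a)$ and $a'>a$.
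The function $w_s$ at threshold $a$ is a supersolution at threshold $a'$.
It is not a solution there, since $f(u,a)>0>f(u,a')$ for $a<u<a'$.
Lemma~\ref{lem:slide}(a) shows that $\sR(a')\neq\emptyset$.
In the same way, $s\notin\sR(a)$ and $a'<a$ imply $\sO(a')\neq\emptyset$.
Together with openness, these implications prove (d).
They also show that $\sF(a)\neq\emptyset$ implies $a_-\leq a\leq a_+$.
If $a_+<a_-$, a threshold between them would have $\sF(a)=\R$ by (d), which is impossible.
Hence $a_-\leq a_+$.

Let $a\in[a_-,a_+]$, and suppose that $\sF(a)=\emptyset$.
By connectedness, all phases overshoot or all return.
By compactness of $\R/L\Z$, the same holds at nearby thresholds.
This contradicts (d) at a slightly larger or a slightly smaller threshold, respectively.
For $a_-<a<a_+$, the sets $\sO(a)$ and $\sR(a)$ are nonempty, open and disjoint in the circle $\R/L\Z$.
Their complement has at least two points, which proves (c).

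Now let $U$ be any front on $\Gamma$, with $a\leq a_-$.
Lemmas~\ref{lem:graph} and~\ref{lem:slide}(a) show that $U_{\min}$ is a decreasing front, so $a=a_-$.
The function $z=U-U_{\min}\circ\pi\geq0$ vanishes on the single edges and satisfies the Kirchhoff conditions.
Its derivative therefore vanishes at both ends of each bead edge.
Since $z_{yy}\leq Mz$ on that edge, $z\equiv0$.
For $a\geq a_+$, use $U_{\max}$ and Lemma~\ref{lem:slide}(b).
For a scalar front, apply Lemma~\ref{lem:slide} to the front itself.
This proves (a) and (b).
\end{proof}

For the McKean reaction, $a_\pm$ are the explicit thresholds of \cite[Theorem~3.6]{MOS}.
Those thresholds therefore also govern the nonsymmetric fronts.

\section{Splitting of the invariant manifolds for the Nagumo reaction}\label{sec:nagumo}

Let $f=f_{\mathrm{Ng}}$ and fix $a\in(0,1)$.
Its primitive is $F(u)=-u^4/4+(1+a)u^3/3-au^2/2$.
Number the interfaces by $x_{2j}=jL$ and $x_{2j+1}=jL+L_1$.
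On $(x_k,x_{k+1})$, whose length we denote by $\ell_k$, the function $1/p$ equals a constant $\kappa_k$, and $\kappa_k\neq\kappa_{k-1}$.
There the energy $H_k=\kappa_kv^2/2+F(u)$ is conserved, so
\begin{equation}\label{quartic}
(u')^2=2\kappa_k\bigl(H_k-F(u)\bigr).
\end{equation}

\subsection{Complex continuation of the invariant manifolds}

\begin{lemma}\label{lem:mero}
Let $Q_z$ be a polynomial of degree four whose coefficients depend holomorphically on parameters $z$.
Let $y_z$ solve $y''=Q_z'(y)/2$, with initial data that are holomorphic in $z$ and satisfy $(y')^2=Q_z(y)$.
Then $y_z$ is meromorphic on $\C$ with simple poles, and $(t,z)\mapsto y_z(t)$ is a holomorphic map into the Riemann sphere.
If $Q_z$ has four distinct roots, $y_z$ is a nonconstant elliptic function.
\end{lemma}

\begin{proof}
For fixed $z$, this is the classical inversion of an elliptic integral, including its elementary degenerations \cite[Section~20.6]{WW}.
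The function $\eta=1/y$ satisfies $(\eta')^2=\widetilde Q_z(\eta)$ and $\eta''=\widetilde Q_z'(\eta)/2$, where $\widetilde Q_z(\eta)=\eta^4Q_z(1/\eta)$ is a polynomial with $\widetilde Q_z(0)\neq0$.
Cover the segment from $0$ to $t$ by finitely many discs on each of which $y$ or $\eta$ is finite.
Holomorphic dependence on initial data and parameters in each disc gives joint holomorphy.
\end{proof}

For a state $Z\in\C^2$, continue the solution of the $k$th autonomous system meromorphically from time $0$ to time $\ell_k$.
Let $\Pi_k$ be the set of states for which $u$ has a pole at time $\ell_k$.
For $Z\notin\Pi_k$, let $\phi_k(Z)$ be the final state.
The map $\phi_k$ is holomorphic, preserves $H_k$, and is inverted by the map for time $-\ell_k$.
It is therefore injective and locally biholomorphic.

The period map $\Psi=\phi_1\circ\phi_0$ fixes $E_0=(0,0)$ and $E_1=(1,0)$.
These points are saddles, with multipliers $\lambda_0^{\pm1}$ and $\lambda_1^{\pm1}$ for some $\lambda_0,\lambda_1>1$ \cite[Lemma~2.4]{MOS}.
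The complex local unstable manifold of $E_1$ has a linearizing parametrization.
This is a holomorphic embedding $\Phi$ of a disc with $\Phi(0)=E_1$ and $\Psi(\Phi(z))=\Phi(\lambda_1z)$ for small $z$.

We extend it as follows.
On a given disc of values of $z$, take $j$ sufficiently negative and put $\Phi_{2j}(z):=\Phi(\lambda_1^jz)$ and $S_{2j}:=\emptyset$.
For $k>2j$, define
\[
B_k:=\{z\notin S_{k-1}:\Phi_{k-1}(z)\in\Pi_{k-1}\},\qquad
S_k:=S_{k-1}\cup B_k,\qquad
\Phi_k:=\phi_{k-1}\circ\Phi_{k-1}\ \text{ off }S_k.
\]
These definitions do not depend on $j$, so they make sense on all of $\C$.
The point $\Phi_k(z)$ is the state at $x_k$ of the solution with parameter $z$, and $B_k$ is the set of parameters whose first pole at an interface occurs at $x_k$.

Each $S_k$ is closed and countable and does not contain $0$.
Indeed, if this holds for $S_{k-1}$, then its complement is connected.
The set $B_k$ is the set of poles of a meromorphic function on this complement, whose value at $z=0$ is $1$.
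Hence $B_k$ is discrete and closed in the complement.
The map $\Phi_k$ is an injective holomorphic immersion of $\C\setminus S_k$, with a pole at each point of $B_k$.
Moreover,
\begin{equation}\label{scaling}
\Phi_{k+2}(z)=\Phi_k(\lambda_1z),\qquad \lambda_1S_0=S_{-2}\subset S_0.
\end{equation}

The same construction, run backward from $E_0$, parametrizes the stable manifold at $x=0$.
It gives a closed countable set $\widetilde S\not\ni0$ and an injective holomorphic immersion $\widetilde\Phi:\C\setminus\widetilde S\to\C^2$ with
\[
\widetilde\Phi(0)=E_0,\qquad \Psi(\widetilde\Phi(\zeta))=\widetilde\Phi(\zeta/\lambda_0).
\]
Since forward orbits in its image tend to $E_0$, the map $\widetilde\Phi$ never takes the value $E_1$.

\subsection{Accumulation of poles}

The following lemma is the only place where we use the jump of the coefficient.

\begin{lemma}\label{lem:poles}
Every point of $B_k$ is a limit of points of $B_{k+1}$.
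Consequently, $\Phi_0$ is unbounded on $\{|z|>r\}\setminus S_0$ for every $r>0$.
\end{lemma}

\begin{proof}
Let $z_0\in B_k$, and write $\Phi_k(z)=(\mu(z),\nu(z))$.
By Lemma~\ref{lem:mero}, $\mu$ and $\nu$ are meromorphic near $z_0$, and $\mu$ has a pole at $z_0$.
The energy $\kappa_{k-1}\nu^2/2+F(\mu)=H_{k-1}(\Phi_{k-1}(z))$ is holomorphic there.
Hence $\nu/\mu^2$ is holomorphic at $z_0$, and
\[
\nu^2/\mu^4\longrightarrow 1/(2\kappa_{k-1})\qquad(z\to z_0).
\]
Let $u(t)$ solve the $k$th system with initial state $\Phi_k(z)$, and rescale it by $y_z(\tau):=u(\tau/\mu)/\mu$.
Then $y_z(0)=1$ and $y_z'(0)=\kappa_k\nu/\mu^2$.
By \eqref{quartic}, $y_z$ is as in Lemma~\ref{lem:mero}, with
\[
Q_z(y)=2\kappa_k\mu^{-4}\bigl(\tfrac12\kappa_k\nu^2+F(\mu)-F(\mu y)\bigr).
\]
The coefficients and the initial data extend holomorphically to $z_0$, where
\[
Q_{z_0}(y)=\frac{\kappa_k}{2}\Bigl(y^4-1+\frac{\kappa_k}{\kappa_{k-1}}\Bigr).
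\]
Since $\kappa_k\neq\kappa_{k-1}$, this polynomial has four distinct roots.
Thus $y_{z_0}$ is a nonconstant elliptic function, and it has a simple pole $\tau_0$ and a period $\omega_0\neq0$.

The implicit function theorem continues $\tau_0$ to a pole $\tau(z)$ of $y_z$, holomorphic in $z$.
Since $y_{z_0}'(\omega_0)=y_{z_0}'(0)\neq0$, it also gives a holomorphic $\omega(z)$ with $\omega(z_0)=\omega_0$ and $y_z(\omega(z))=1$.
Then $y_z'(\omega(z))^2=Q_z(1)=y_z'(0)^2$, and the signs agree by continuity.
Hence $\omega(z)$ is a period of $y_z$.

The meromorphic function
\[
z\longmapsto\frac{\ell_k\mu(z)-\tau(z)}{\omega(z)}
\]
has a pole at $z_0$.
It therefore takes integer values in every punctured neighborhood of $z_0$.
At such a point, $\ell_k\mu$ is a pole of $y_z$, so $u$ has a pole at time $\ell_k$.
Since $z_0$ is isolated in $S_k$, these points belong to $B_{k+1}$.
This proves the first assertion.

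It follows that $S_0=\bigcup_{k\leq0}B_k$ lies in the closure of $B_0$.
If $S_0$ is nonempty, it is unbounded by \eqref{scaling}, so $\Phi_0$ has poles of arbitrarily large modulus.
If $S_0$ is empty, $\Phi_0$ is entire and nonconstant, and Liouville's theorem applies.
\end{proof}

\subsection{Finiteness of fronts}

We use three facts about polar sets \cite[Chapter~3]{Ra}.
The set where a subharmonic function on a domain equals $-\infty$ is polar, unless it is the whole domain.
Adding a countable set to a Borel polar set gives a polar set.
A closed polar set has empty interior and is removable for bounded holomorphic functions.

\begin{lemma}\label{lem:glue}
There are no convergent sequences $z_j\to z_*\notin S_2$ and $\zeta_j\to\zeta_*\notin\widetilde S$, with the $\zeta_j$ distinct, such that $\Phi_0(z_j)=\widetilde\Phi(\zeta_j)$ for all $j$.
\end{lemma}

\begin{proof}
Suppose that there are such sequences.
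Put $D:=\C\setminus\widetilde S$.
Let $\Omega$ be the open set of points of $D$ near which $\widetilde\Phi=\Phi_0\circ\gamma$ for a holomorphic function $\gamma$ with values in $\C\setminus S_0$.
Since both parametrizations are injective, $\gamma$ is a well-defined injective function on $\Omega$.
It does not vanish, because $\widetilde\Phi\neq E_1$.

Suppose that $\widetilde\Phi(\zeta_j')=\Phi_0(z_j')$, where the $\zeta_j'$ are distinct, $\zeta_j'\to\zeta'\in D$, and $z_j'\to z'\notin S_0$.
Choose holomorphic coordinates near $\Phi_0(z')$ in which $\Phi_0(z)=(z,0)$.
The second component of $\widetilde\Phi$ vanishes at the points $\zeta'_j$, and hence near $\zeta'$.
Thus $\zeta'\in\Omega$.
This observation shows that $\zeta_*\in\Omega$, with $\gamma(\zeta_*)=z_*$.
It also shows that all cluster values of $\gamma$ at a point of $D\cap\partial\Omega$ lie in $S_0\cup\{\infty\}$.

The set $\Sigma:=\{0\}\cup\{1/z:z\in S_0\}$ is compact and countable.
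Enumerate it as $\sigma_1,\sigma_2,\ldots$, allowing repetitions.
The function
\[
h(\sigma):=\sum_{j\geq1}2^{-j}\log|\sigma-\sigma_j|
\]
is harmonic off $\Sigma$ and tends to $-\infty$ as $\sigma$ approaches $\Sigma$.
Hence $h(1/\gamma)$ is harmonic on $\Omega$ and tends to $-\infty$ at $D\cap\partial\Omega$.
Extended by $-\infty$ on $D\setminus\Omega$, it is subharmonic on the connected set $D$.
It follows that $\C\setminus\Omega$ is a closed polar set.

Since $\gamma$ is open and injective, $1/(\gamma-z_*)$ has a simple pole at $\zeta_*$ and is bounded outside a neighborhood of $\zeta_*$.
It extends holomorphically across $\C\setminus\Omega$ and to infinity.
Thus $\gamma$ is a M\"obius transformation.

Because $z_*\notin S_2$, we may apply $\Psi$ to $\widetilde\Phi=\Phi_0\circ\gamma$ near $\zeta_*$.
This gives $\gamma(\zeta/\lambda_0)=\lambda_1\gamma(\zeta)$ near $\zeta_*$, and therefore everywhere.
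Iterating from $\zeta_*$ yields $\gamma(0)=\infty$.
On the dense set $\gamma(\Omega)$ we have $\Phi_0=\widetilde\Phi\circ\gamma^{-1}$, and the right-hand side is holomorphic at infinity.
By continuity, $\Phi_0$ is bounded on $\{|z|>r\}\setminus S_0$ for large $r$.
This contradicts Lemma~\ref{lem:poles}.
\end{proof}

\begin{theorem}[Pinning at all edge lengths]\label{thm:nagumo}
Let $f=f_{\mathrm{Ng}}$, $0<\alpha<1$ and $L_1,L_2>0$.
For each $a\in(0,1)$ and $X>0$, only finitely many fronts of \eqref{pde} have all their threshold crossings in $[-X,X]$.
In particular, there are finitely many decreasing fronts up to translation by $L\Z$, and
\[
a_-<\tfrac12<a_+=1-a_-.
\]
\end{theorem}

\begin{proof}
Suppose that there are infinitely many such fronts $u_j$.
A subsequence converges locally uniformly, together with the fluxes, to a solution $u$.
By \eqref{energy}, the flux of $u_j$ at its first crossing satisfies $v^2/2\geq A_+>0$.
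Hence $u$ is nonconstant.
It satisfies $u\geq a$ for $x<-X$ and $u\leq a$ for $x>X$, and these inequalities are strict by transversality of crossings.
Lemma~\ref{lem:tails}(a) shows that $u$ is a front.

The tails are monotone, so $u_j\to u$ uniformly on $\R$.
By \eqref{ode}, the fluxes converge uniformly as well.
Thus, for a fixed large $i$ and all large $j$, the state of $u_j$ at $-iL$ lies on the local unstable manifold of $E_1$.
Its state at $iL$ lies on the local stable manifold of $E_0$.
The states at $x=0$ are therefore $\Phi_0(z_j)=\widetilde\Phi(\zeta_j)$, with $z_j\to z_*$ and $\zeta_j\to\zeta_*$.
The $\zeta_j$ are distinct because the fronts are.
Since $u$ has no poles on $\R$, we have $z_*\notin S_2$ and $\zeta_*\notin\widetilde S$.
This contradicts Lemma~\ref{lem:glue}.

Hence $\sF(a)$ is finite modulo $L$, and Theorem~\ref{thm:interval}(d) gives $a_-<a_+$.
Finally, $u\mapsto1-u(L_1-\cdot)$ maps fronts at threshold $a$ to fronts at threshold $1-a$, so $a_-+a_+=1$.
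\end{proof}

\begin{remark}
The scalar part of Theorem~\ref{thm:interval}, the finiteness statement and the inequality $a_-<a_+$ hold for every nonconstant positive periodic step function $p$.
In Section~\ref{sec:interval}, replace $\alpha$ by $\min p/\max p$.
In this section, replace the two intervals per period by the actual number.
The equilibria are still saddles, because their monodromy matrices have positive entries and determinant $1$.
\end{remark}

\section{Nonmonotone stationary fronts}\label{sec:multi}

We return to a general reaction satisfying Assumption~\ref{ass}.
Let $m$ be odd, and let $N_1<\dots<N_m$ be integers.
As in \cite{MOS}, we call them \emph{slots}, and we call $\min_i(N_{i+1}-N_i)$ their \emph{gap}.
Introduce the coordinates
\begin{equation}\label{xi}
\xi_i(x):=\begin{cases}x-N_iL,&i\text{ odd},\\ N_iL+L_1-x,&i\text{ even}.\end{cases}
\end{equation}
Each preserves $p$ almost everywhere.
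In the coordinate $\xi_i$, the $i$th transition of a front is decreasing.

\begin{theorem}[Two choices in each separated period]\label{thm:multi}
Let $a\in(a_-,a_+)$.
There are an integer $N$ and disjoint compact intervals $I_1,I_2$, contained in an interval of length $L$, with the following property.
For every odd $m$, all slots with gap at least $N$, and every word $X\in\{1,2\}^m$, there is a front with exactly $m$ threshold crossings that takes the value $1-\delta$ at exactly $m$ points $y_1<\dots<y_m$, and
\[
\xi_i(y_i)\in I_{X_i},\qquad i=1,\ldots,m.
\]
Thus each choice of slots carries at least $2^m$ fronts, and nonmonotone fronts exist exactly for $a_-<a<a_+$.
\end{theorem}

\begin{proof}
Choose $s_O\in\sO(a)$ and $s_R\in\sR(a)\cap(s_O,s_O+L)$.
Let $s''$ be the infimum of the returning phases above $s_O$, and $s'$ the supremum of the overshooting phases below $s''$.
Then $[s',s'']\subset\sF(a)$.
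Overshooting phases accumulate at $s'$ from the left, and returning phases accumulate at $s''$ from the right.
The same construction, with the roles reversed, gives a second such interval in $(s_R,s_O+L)$.

Fix $T>s_O+L$ such that $u_s(T)<\delta$ on both intervals.
Enlarge them slightly to disjoint compact intervals $I_1,I_2\subset(s_O,s_O+L)$, each with one overshooting and one returning endpoint.
By continuity, we may arrange that $v_s<0$ on $(-\infty,T]$ and $0<u_s(T)<\delta$ for all $s\in I_1\cup I_2$.

Let $\widetilde u$ be the tail on $[T,\infty)$ from Lemma~\ref{lem:tails}(b) with $\widetilde u(T)=u_s(T)$, and let $\widetilde v$ be its flux.
Put $\Delta(s):=v_s(T)-\widetilde v(T)$.
While $u_s\in[0,\delta]$, the difference $z=u_s-\widetilde u$ satisfies $(pz')'=qz$ with $q\geq c$.
Hence $z$ and its flux have the sign of $\Delta(s)$.
If $\Delta(s)\geq0$, then $u_s\geq\widetilde u>0$ and $u_s$ cannot overshoot.
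If $\Delta(s)\leq0$, then $v_s\leq\widetilde v<0$ and $u_s$ cannot return.
Thus $\Delta$ has opposite nonzero signs at the endpoints of each of $I_1$ and $I_2$.

For $\boldsymbol s\in\prod_iI_{X_i}$, define $y_i$ and $t_i$ by $\xi_i(y_i)=s_i$ and $\xi_i(t_i)=T$.
When the gap is large,
\[
y_1<t_1<t_2<y_2<y_3<t_3<\dots<y_m<t_m.
\]
We construct a continuous profile in three steps.
On $(-\infty,y_1]$ and on each $[y_{2j},y_{2j+1}]$, take the solution with values in $[1-\delta,1]$ and boundary values $1-\delta$.
Continue it by \eqref{ode} from each $y_i$ to $t_i$.
On each $[t_{2j-1},t_{2j}]$ and on $[t_m,\infty)$, take the solution with values in $[0,\delta]$ and the boundary values just obtained.

By Lemma~\ref{lem:tails}(b) and continuous dependence, the piece between $y_i$ and $t_i$ approaches $u_{s_i}\circ\xi_i$, together with its flux, as the gap grows.
In particular, it is strictly monotone and ends in $(0,\delta)$, so the construction is well defined.
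Let $\Delta_i(\boldsymbol s)$ be the flux of this piece at $t_i$ minus that of the adjoining piece, both computed in the coordinate $\xi_i$.
Then $\Delta_i$ is continuous, and $\Delta_i(\boldsymbol s)-\Delta(s_i)\to0$ as the gap grows, uniformly in $\boldsymbol s$, $i$ and $m$.

For a sufficiently large gap, $\Delta_i$ therefore has opposite signs on the two faces where $s_i$ is an endpoint of $I_{X_i}$.
The Poincar\'e--Miranda theorem gives a common zero of $\Delta_1,\ldots,\Delta_m$.
The corresponding profile is a front with one crossing between $y_i$ and $t_i$ for each $i$, and no others.
On the pieces from the first step the flux is strictly decreasing, so the profile exceeds $1-\delta$ in their interiors.
Hence the front determines the points $y_i$, and different words give different fronts.
The last assertion follows from Theorem~\ref{thm:interval}(a) and (b).
\end{proof}

\section{Stability and propagation}\label{sec:stability}

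Stability refers to the supremum norm, on $\R$ or on $\Gamma$.
For a smooth reaction we use the standard parabolic comparison principle and one of its consequences \cite{Sa}.
A solution that starts at a subsolution is nondecreasing in time and converges locally uniformly to the smallest stationary solution above it.
The corresponding statement holds for supersolutions.
Scalar solutions are also solutions on $\Gamma$, so they serve as barriers for nonsymmetric data.

\subsection{Propagation outside the pinning interval}

\begin{proposition}\label{prop:invasion}
Let $f$ be smooth and $a<a_-$.
There is $\sigma>0$ such that every solution with values in $[0,1]$, whose initial datum tends to $1$ at the left end, satisfies $\inf_{\{\pi\leq\sigma t\}}U(\cdot,t)\to1$ as $t\to\infty$.
For $a>a_+$, the state $0$ invades from the right in the same sense.
\end{proposition}

\begin{proof}
Fix $s\in\sO(a)$, and put $d=L_1/2-kL$ with $k$ a large integer.
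The solution on $[2d-s,s]$ from Lemma~\ref{lem:tails}(b), with boundary values $1-\delta$, is even about $d$.
It has zero flux and a value $\nu\in[1-\delta,1)$ at $d$.
Its flux at $s$ is close to $v_s(s)$, so its continuation reaches zero with negative flux.
Extend it by $\nu$ to the left of $d$ and by $0$ to the right of this zero.
This gives a nonincreasing subsolution $\psi$.

The solution $\psi^t$ starting at $\psi$ increases to a stationary solution that tends to $1$ at $-\infty$.
Since there are no fronts, Lemma~\ref{lem:slide}(a) shows that this solution is identically $1$.
The convergence is uniform on left half-lines, because $f_u\leq-c$ on $[\nu,1]$.
Hence $\psi^T\geq\psi(\cdot-L)$ for some $T>0$.
The initial datum lies above a period translate of $\psi$, so iteration proves the assertion for every $\sigma<L/T$.
For $a>a_+$, apply this result to $1-u(L_1-x,t)$ and the reaction $-f(1-u,1-a)$.
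\end{proof}

\subsection{Stable and unstable Nagumo fronts}

We select a stable front between a subsolution and a supersolution, following the approach of Matano \cite{Ma} and Dancer and Hess \cite{DH}.
Theorem~\ref{thm:nagumo} supplies the finiteness needed for asymptotic stability, without any assumption on the linearization.

\begin{lemma}\label{lem:attract}
Let $f$ be smooth, and let $u$ be a front of \eqref{pde}.
Let $w$ be a supersolution that is not a solution, with $u\leq w\leq1$ and $\limsup_{x\to+\infty}w<a$.
If $u$ is the only stationary solution between $u$ and $w$, then the solution starting at $u+\varepsilon$ converges uniformly to $u$ for small $\varepsilon>0$.
The analogous statement holds for $u-\varepsilon$ and a subsolution $0\leq w\leq u$ with $\liminf_{x\to-\infty}w>a$.
\end{lemma}

\begin{proof}
We have $u\leq\mathcal Tw<w$ everywhere, and $\mathcal Tw$ is again a supersolution that is not a solution.
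If $\limsup_{x\to+\infty}w=\beta$, the corresponding limit for $\mathcal Tw$ is at most $\beta+f(\beta)/M$.
After replacing $w$ by an iterate, we may therefore choose $X$ such that $w\leq\delta$ on $[X,\infty)$ and $u\geq1-\delta$ on $(-\infty,-X]$.

Put $w_1:=\mathcal Tw$, and take $0<\varepsilon\leq\delta$ with $w_1+\varepsilon\leq w$ on $[-X,X]$.
Then
\[
(-\partial_xp\partial_x+M)(w_1+\varepsilon)=g(w)+M\varepsilon\geq g(w_1+\varepsilon).
\]
On $[-X,X]$ the inequality follows from monotonicity of $g$.
Elsewhere it follows from $g(w_1+\varepsilon)\leq g(w_1)+M\varepsilon$, which holds because $f_u<0$ on $J_0\cup J_1$.
The solution starting at $w_1+\varepsilon$ thus decreases to a stationary solution $u_\infty\geq u$.
We have $u_\infty\leq w$ on $[-X,X]$, and hence on $\R$ by Lemma~\ref{lem:comp}(a).
Therefore $u_\infty=u$.

The difference $z\geq0$ between this solution and $u$ tends to zero uniformly on $[-X,X]$.
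For $|x|>X$ it satisfies $z_t\leq(pz_x)_x-cz$, so it tends to zero uniformly on $\R$.
Since $u\leq u+\varepsilon\leq w_1+\varepsilon$, comparison completes the proof.
\end{proof}

\begin{theorem}[Stability for the Nagumo reaction]\label{thm:stab}
Let $f=f_{\mathrm{Ng}}$.
\begin{enumerate}
\item[(a)] For each $a\in(a_-,a_+)$ there are $N,C>0$ with the following property.
For every odd $m\geq1$ and all slots with gap at least $N$, there is an asymptotically stable symmetric front with exactly $m$ crossings, the $i$th of which satisfies $|\xi_i|<C$.
For $m=1$ this front is decreasing.
\item[(b)] For each $a\in(a_-,a_+)$, some decreasing front is unstable.
For $a=a_\pm$, every front is unstable.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Step 1: barriers.}
Let $a\in(a_-,a_+)$, and put $\overline w:=w_s$ with $s\in\sR(a)$.
This supersolution equals a constant $\mu\in(0,a)$ far to the right.
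Since $1-a\in(a_-,a_+)$, there is a function $\widetilde w$ of the same kind at threshold $1-a$.
For an integer $k$, the function $\underline w(x):=1-\widetilde w(L_1-x-kL)$ is a nonincreasing subsolution at threshold $a$.
It equals a constant $\nu\in(a,1)$ far to the left and tends to $0$ at $+\infty$.
For large $k$, we have $\underline w<\mu$ wherever $\overline w\leq\nu$, so $\underline w<\overline w$.
Choose $C$ such that $\underline w=\nu$ on $(-\infty,-C]$ and $\overline w=\mu$ on $[C,\infty)$.

The coordinates $\xi_i$ and $\xi_{i+1}$ agree at $d_i:=((N_i+N_{i+1})L+L_1)/2$.
Put $d_0=-\infty$ and $d_m=+\infty$, and set $\xi:=\xi_i$ between $d_{i-1}$ and $d_i$.
For large $N$, the function $\xi$ has a local maximum above $C$ at $d_i$ for odd $i<m$, and a local minimum below $-C$ at $d_i$ for even $i>0$.
Define
\[
\underline u:=\underline w\circ\xi,\qquad \overline u:=\overline w\circ\xi.
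\]
At each finite $d_i$, the function $\overline u$ is locally constant or has a local maximum, and $\underline u$ is locally constant or has a local minimum.
Hence $\underline u<\overline u$ are a subsolution and a supersolution, and neither is a solution.
By Lemma~\ref{lem:tails}(a), every solution between them is a front.
It has at least one crossing in each of the $m$ components of $\{|\xi|<C\}$, and none elsewhere.
By Theorem~\ref{thm:nagumo}, these fronts form a finite set $\mathcal E$.

\textit{Step 2: selection of a stable front.}
Call an element of $\mathcal E$ \emph{upper} if it is the largest solution between $\underline u$ and $w$, for some supersolution $w\leq\overline u$ that is not a solution.
The choice $w=\overline u$ gives an upper element.
Let $u$ be a minimal upper element.
Minimality implies that
\begin{equation}\label{minimal}
\text{every supersolution }W\text{ with }\underline u\leq W\leq u\text{ is a solution.}
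\end{equation}
By Lemma~\ref{lem:attract}, $u$ attracts $u+\varepsilon$.

If $u$ is the smallest element of $\mathcal E$, the same lemma with the subsolution $\underline u$ shows that $u$ attracts $u-\varepsilon$.
Otherwise, let $u_1$ be a maximal element of $\mathcal E$ below $u$ and different from it.
Then $u_1<u$, and we choose $\beta\in(u_1(0),u(0))$.
Lemma~\ref{lem:comp}(c) gives a solution between $u_1$ and $u$ on each half-line, with value $\beta$ at $0$.
Join these solutions to form a function $W$, as in \cite[Lemma~4.9]{MOS}.
By maximality of $u_1$, its flux jumps at $0$.
By \eqref{minimal}, the jump is upward, so $W$ is a subsolution.
Again by maximality, $u$ is the only solution between $W$ and $u$.
Thus $u$ attracts $u-\varepsilon$ in this case too.

By comparison, all solutions that start within $\varepsilon$ of $u$ converge uniformly to $u$, at a common rate.
Continuous dependence on bounded time intervals then gives Lyapunov stability.

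\textit{Step 3: the number of crossings.}
Suppose that $u$ has more than $m$ crossings.
We have $u>a$ at the finite points $d_{2j}$.
Either some interval $(d_{2j},d_{2j+2})$ contains at least four crossings, or $(d_{m-1},\infty)$ contains at least three.
In the first case, that interval contains local minima $b_1<b_2$ of $u$ with values below $a$, and $u$ exceeds $a$ somewhere between them.
In the second case, the same is true with $b_2=+\infty$ and $u(b_2)=0$.

Put $\beta:=\max\{u(b_1),u(b_2)\}\in(0,a)$, and replace $u$ by $\min\{u,\beta\}$ on $(b_1,b_2)$.
The resulting function $W\leq u$ has continuous flux at the finite endpoints.
It is a supersolution, and it is not a solution because it equals $\beta$ on an interval.
On $(b_1,b_2)$, the function $\underline u$ is monotone or is first nonincreasing and then nondecreasing.
It is therefore bounded by its endpoint values, and hence by $\beta$.
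Thus $W\geq\underline u$, contrary to \eqref{minimal}.
This proves (a).

\textit{Step 4: instability.}
Let $a\in[a_-,a_+]$.
Since $\sF(a)$ is discrete, each complementary interval lies in $\sO(a)$ or in $\sR(a)$.
Let $s_0$ be the left endpoint of an overshooting interval.
As $s\downarrow s_0$, the subsolution $\max\{u_{s_0},w_s\}$ tends uniformly to $u_{s_0}$, and it exceeds $u_{s_0}$ at $x=s$.
Its evolution increases to a stationary solution different from $u_{s_0}$.
If $u_{s_0}$ were Lyapunov stable, these solutions would converge uniformly to $u_{s_0}$.
By Lemma~\ref{lem:tails}(a), they would be infinitely many fronts with crossings in a fixed interval, contrary to Theorem~\ref{thm:nagumo}.
The same argument with $\min\{u_{s_0},w_s\}$ applies at the right endpoint of a returning interval.
Part (b) now follows from Theorem~\ref{thm:interval}(b) and (d).
\end{proof}

\subsection{Stability of the separated McKean fronts}

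Let $f=f_{\mathrm{MK}}$, $a\in(a_-,a_+)$ and $K:=-\partial_xp\partial_x+1$.
We recall the facts that we need from \cite[Lemmas~3.4, 3.9, 3.10 and~5.1, Theorem~5.3 and Corollary~5.5]{MOS}.
The bounded inverse of $K$ has the kernel
\[
G(x,y)=\frac{y_+(\min\{x,y\})\,y_-(\max\{x,y\})}{\omega},\qquad \omega=y_+y_-(r_++r_-).
\]
Here $y_+$ and $y_-$ are positive solutions of $Ky=0$ that decay at $-\infty$ and $+\infty$, respectively, and $\omega$ is constant.
The functions $r_\pm=\pm py_\pm'/y_\pm$ are continuous and periodic, with
\begin{equation}\label{slopes}
1<r_\pm<\alpha^{-1/2}.
\end{equation}
Both $G$ and $p\partial_xG$ decay exponentially in $|x-y|$.

The profile $V_\rho:=K^{-1}\mathbf 1_{\{x<\rho\}}$ decreases strictly from $1$ to $0$.
A front with crossings $\rho_1<\dots<\rho_m$ equals $\sum_j(-1)^{j+1}V_{\rho_j}$.
For each $\theta\in(a_-,a_+)$, the two decreasing fronts at threshold $\theta$ cross it at phases $\rho_P(\theta)\in(0,L_1)$ and $\rho_Q(\theta)\in(L_1,L)$.
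For slots with a sufficiently large gap, independent of $m$, the fronts with exactly one crossing in each period $[N_iL,(N_i+1)L)$ and none elsewhere are indexed by the words $X\in\{P,Q\}^m$.
As the gap grows, $\rho_i-N_iL$ tends to $\rho_{X_i}(a)$ for odd $i$ and to $\rho_{X_i}(1-a)$ for even $i$, uniformly in $m$.

Two consequences of the formula for $G$ will be used.
First,
\begin{equation}\label{diag}
G(x,y)\leq G(y,y)=\frac1{r_+(y)+r_-(y)}.
\end{equation}
Second, $p(x)\partial_xG(x,y)$ is negative for $y<x$ and positive for $y>x$.
Its integrals over these half-lines are $-\Lambda(x)$ and $\Lambda(x)$, where
\[
\Lambda:=\frac{r_+r_-}{r_++r_-}.
\]
Hence $V_\rho$ has flux $-\Lambda(\rho)$ at $\rho$, and every front $u=K^{-1}\mathbf 1_{\{u\geq a\}}$ satisfies $|v|\leq\Lambda$.

Let $\mathsf S(t)$ be $e^{-t}$ times the heat semigroup on $\Gamma$, or the semigroup generated by $-K$ on $\R$.
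It preserves positivity and satisfies $\mathsf S(t)1=e^{-t}$.
A \emph{mild solution} is a bounded function $U$ with
\[
U(t)=\mathsf S(t)U(0)+\int_0^t\mathsf S(t-r)\mathbf 1_{\{U(r)\geq a\}}\,dr.
\]
One exists for every bounded datum, by monotone iteration starting from the forcing $1$.
We do not need uniqueness.

\begin{theorem}[Stability for the McKean reaction]\label{thm:mckean}
Let $f=f_{\mathrm{MK}}$ and $a\in(a_-,a_+)$.
\begin{enumerate}
\item[(a)] There are $N,\varepsilon,C,\sigma>0$, independent of the odd integer $m\geq1$, with the following property.
If $u$ is the front with word $P\cdots P$ and gap at least $N$, then every mild solution with $\|U(0)-u\|_\infty\leq\varepsilon$ satisfies
\[
\|U(t)-u\|_\infty\leq Ce^{-\sigma t}\|U(0)-u\|_\infty,\qquad t\geq0.
\]
\item[(b)] Every symmetric front with a crossing in $[L_1,L]+L\Z$ is unstable, whatever the positions of its other crossings.
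\end{enumerate}
In particular, exactly one of the $2^m$ separated fronts is stable.
\end{theorem}

\begin{proof}
The perturbation $w=U-u$ satisfies
\begin{equation}\label{duhamel}
w(t)=\mathsf S(t)w(0)+\int_0^t\mathsf S(t-r)h(r)\,dr,\qquad h:=\mathbf 1_{\{U\geq a\}}-\mathbf 1_{\{u\geq a\}}.
\end{equation}

\textit{(a)}
Put $E_\mu^-:=\{a-\mu\leq u<a\}$ and $E_\mu^+:=\{a\leq u<a+\mu\}$.
We claim that, for large $N$, there are $q<1$ and $\mu_0>0$, independent of $m$, such that
\begin{equation}\label{gain}
K^{-1}\mathbf 1_{E_\mu^\pm}\leq q\mu\qquad(0<\mu\leq\mu_0).
\end{equation}
On the set of points whose nearest crossing is $\rho_i$, the front differs from $V_{\rho_i}$ or $1-V_{\rho_i}$ by a sum of exponentially decaying tails.
This sum and its flux tend to zero as $N\to\infty$, uniformly in $m$.
Also, $p=1$ on a neighborhood of $\rho_i$ of fixed size.

Fix $\eta>0$.
For large $N$ and small $\mu_0$, the set $E_\mu^\pm$ therefore consists of $m$ intervals, and the one ending at $\rho_i$ has length at most $(1+\eta)\mu/\Lambda(\rho_i)$.
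By \eqref{diag}, this interval contributes at most $(1+2\eta)\mu/(r_+r_-)(\rho_i)$ to the left-hand side of \eqref{gain}, after $\mu_0$ is decreased if necessary.
At any point, all intervals other than the nearest one together contribute at most $\eta\mu$ when $N$ is large.
Since $\min r_+r_->1$ by \eqref{slopes}, a small $\eta$ proves the claim.

If $\|w(r)\|_\infty\leq\mu$, then $-\mathbf 1_{E_\mu^+}\leq h(r)\leq\mathbf 1_{E_\mu^-}$.
These bounds are symmetric functions on $\Gamma$, even when $w$ is not.
Thus \eqref{duhamel} and \eqref{gain} give
\begin{equation}\label{contract}
\|w(t)\|_\infty\leq e^{-t}\|w(0)\|_\infty+q\sup_{0\leq r\leq t}\|w(r)\|_\infty
\end{equation}
as long as the supremum is at most $\mu_0$.
The supremum is continuous in $t$, because $|h|\leq1$ gives $\|w(t+\tau)\|_\infty\leq\|w(t)\|_\infty+\tau$.
If $\|w(0)\|_\infty<(1-q)\mu_0$, it follows that $\|w(t)\|_\infty\leq\|w(0)\|_\infty/(1-q)$ for all $t$.

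Choose $T$ with $e^{-T}+q<1$, and put $\mathcal M(t):=\sup_{r\geq t}\|w(r)\|_\infty$.
Applying \eqref{contract} from time $t$ gives $\mathcal M(t+T)\leq(e^{-T}+q)\mathcal M(t)$.
This proves (a).

\textit{(b)}
Let $\rho$ be such a crossing, and choose a side of $\rho$ on which $p=1/\alpha$.
Suppose that $u<a$ on this side.
The other case is the same with the sign of $w$ reversed.
Let $E_\mu$ be the interval adjacent to $\rho$ on this side where $a-\mu<u<a$.
Its length is $(1+o(1))\mu/(\alpha|v(\rho)|)$ as $\mu\to0$.
By \eqref{slopes} and $|v|\leq\Lambda$,
\[
\frac{G(\rho,\rho)}{\alpha|v(\rho)|}\geq\frac1{\alpha r_+(\rho)r_-(\rho)}>1.
\]
Moreover, $\int_T^\infty\mathsf S(r)\mathbf 1_{E_\mu}\,dr=\mathsf S(T)K^{-1}\mathbf 1_{E_\mu}\leq Ce^{-T}\mu$.
Hence there are $q>1$, $T,\mu_0>0$ and a compact interval $B\supset E_{\mu_0}$ such that
\begin{equation}\label{growth}
\int_0^T\mathsf S(r)\mathbf 1_{E_\mu}\,dr\geq q\mu\quad\text{on }B,\qquad 0<\mu\leq\mu_0.
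\end{equation}

Take any mild solution with $w(0)\equiv\varepsilon>0$.
It is continuous, since the forcing is bounded.
If $w(t_0)\geq\varepsilon e^{-t_0}$, then $w(t_0+\tau)\geq\varepsilon e^{-t_0-\tau}-\tau\geq0$ for small $\tau$.
For these times $h\geq0$, and so $w(t_0+\tau)\geq\varepsilon e^{-t_0-\tau}$.
By continuation, $w(t)\geq\varepsilon e^{-t}$ and $h\geq0$ for all $t$.

Suppose that $w\geq\mu$ on $B\times[t-T,t]$, with $\mu\leq\mu_0$.
Then $h\geq\mathbf 1_{E_\mu}$ during this time, and \eqref{growth} gives $w(t)\geq q\mu$ on $B$.
By continuity, the bound $w\geq\mu$ on $B$ can then never be lost, and $w\geq q\mu$ on $B$ at all later times.
Starting from $\mu=\varepsilon e^{-T}$ and iterating, we find that $w$ exceeds $\mu_0$ in finite time.
Since $\mu_0$ does not depend on $\varepsilon$, the front is unstable.
\end{proof}

\section{Discussion}\label{sec:discussion}

The qualitative picture found in \cite{MOS} does not depend on the piecewise linear reaction.
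For the Nagumo reaction, every necklace has a pinning interval with nonempty interior.
Its interior carries stable and unstable decreasing fronts and stable nonmonotone fronts, its endpoints carry only unstable decreasing fronts, and propagation occurs outside it.

The exact count does not follow from our arguments.
For the Nagumo reaction, we have shown that the number of decreasing fronts at an interior threshold, up to period translations, is finite and at least two.
We have not proved that it is always two, as it is for the McKean reaction.
The proof of Theorem~\ref{thm:nagumo} also gives no lower bound for $a_+-a_-$.

We do not know whether $a_-<a_+$ for every reaction in Assumption~\ref{ass}.
By Theorem~\ref{thm:interval}(d), equality requires a continuum of fronts.
Our exclusion of such a continuum uses both the single-valued continuation of solutions of the cubic equation and the jumps of $p$.
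It does not cover general smooth reactions or smooth coefficients.

Nonsymmetric fronts on $\Gamma$ can occur only at interior thresholds, and we have not classified them.
For necklaces whose parallel edges have unequal lengths there is no reduction to \eqref{pde}, and our results do not apply.

\begin{thebibliography}{MOS26}
\bibitem[BDK25]{BDK} R.~Bastiaansen, A.~Doelman, and T.~J. Kaper, Multi-front dynamics in spatially inhomogeneous Allen--Cahn equations, arXiv:2501.16195.
\bibitem[BN91]{BN} H.~Berestycki and L.~Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.
\bibitem[DH91]{DH} E.~N. Dancer and P.~Hess, Stability of fixed points for order-preserving discrete-time dynamical systems, \emph{J. Reine Angew. Math.} 419 (1991), 125--139.
\bibitem[DHZ17]{DHZ} W.~Ding, F.~Hamel, and X.-Q. Zhao, Bistable pulsating fronts for reaction-diffusion equations in a periodic habitat, \emph{Indiana Univ. Math. J.} 66 (2017), 1189--1265.
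\bibitem[DLL18]{DLL} J.~Dowdall, V.~LeBlanc, and F.~Lutscher, Invasion pinning in a periodically fragmented habitat, \emph{J. Math. Biol.} 77 (2018), 55--78.
\bibitem[DLX26]{DLX} W.~Ding, X.~Liang, and L.~Xu, Bistable fronts in periodic media: phase reduction and realization of circle flows, arXiv:2610.34228.
\bibitem[HPS11]{HPS} H.~J. Hupkes, D.~Pelinovsky, and B.~Sandstede, Propagation failure in the discrete Nagumo equation, \emph{Proc. Amer. Math. Soc.} 139 (2011), 3537--3551.
\bibitem[Kee00]{Ke} J.~P. Keener, Homogenization and propagation in the bistable equation, \emph{Physica D} 136 (2000), 1--17.
\bibitem[Mat79]{Ma} H.~Matano, Asymptotic behavior and stability of solutions of semilinear diffusion equations, \emph{Publ. Res. Inst. Math. Sci.} 15 (1979), 401--454.
\bibitem[MOS26]{MOS} Y.~Mori, T.~Ogawa, and C.~Sintavanuruk, Stationary bistable fronts on a periodic necklace graph: existence, stability and multiplicity, arXiv:2610.32917.
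\bibitem[Nei84]{Ne} A.~I. Neishtadt, The separation of motions in systems with rapidly rotating phase, \emph{J. Appl. Math. Mech.} 48 (1984), 133--139.
\bibitem[Ran95]{Ra} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
\bibitem[Sat72]{Sa} D.~H. Sattinger, Monotone methods in nonlinear elliptic and parabolic boundary value problems, \emph{Indiana Univ. Math. J.} 21 (1972), 979--1000.
\bibitem[Ush80]{Us} S.~Ushiki, Sur les liaisons-cols des syst\`emes dynamiques analytiques, \emph{C. R. Acad. Sci. Paris S\'er. A} 291 (1980), 447--449.
\bibitem[WW27]{WW} E.~T. Whittaker and G.~N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.
\bibitem[Xin93]{Xi} J.~X. Xin, Existence and nonexistence of traveling waves and reaction-diffusion front propagation in periodic media, \emph{J. Stat. Phys.} 73 (1993), 893--926.
\end{thebibliography}

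\end{document}
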